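\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Cr}{C_r^*}
\newcommand{\PHP}{\mathrm P_{\mathrm{PHP}}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Can}{\mathrm{Can}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[A short proof of selflessness for Burnside groups]{A short proof of $C^*$-selflessness\\ for free Burnside groups}
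\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The free Burnside group $B(m,n)$ is the largest $m$-generated group satisfying the law $x^n=1$. Cascioli recently showed that, for $m\geq2$ and odd $n\geq557$, it has Ozawa's property $\PHP$ and is therefore completely $C^*$-selfless. We give a short proof of this theorem. Ozawa's sets are obtained by greedy deletion, and their overlap is at most $2$ for every test set, which is optimal in a torsion group. The group-theoretic input comes from the canonical forms of Atkarskaya--Rips--Tent, after conjugating by a prefix of one explicit power-free word.
\end{abstract}
\maketitle

\section{Introduction}

Selflessness, a notion due to Robert \cite{Robert}, has become a standard route to strict comparison in reduced group $C^*$-algebras. A selfless algebra has enough room in its ultrapower for a free copy of itself. For groups, Ozawa \cite{Ozawa} isolated an approximate ping-pong condition, property $\PHP$, which guarantees this in the stronger form known as \emph{complete selflessness}.

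This note concerns the free Burnside groups
\[
 B(m,n)=F_m/\langle\!\langle w^n:w\in F_m\rangle\!\rangle,
\]
where $F_m$ is free of finite or infinite rank $m\geq2$. These groups are infinite for large odd $n$ by the work of Novikov and Adian, and $n\geq665$ suffices \cite{Adian}. The canonical forms of Atkarskaya, Rips, and Tent \cite{ART} reach all odd $n\geq557$; further reductions are announced in \cite{JR,MMS,MM}. Olshanskii and Osin \cite{OO} obtained $C^*$-simplicity for large odd exponents, and Cascioli, Shepherd, and Tent \cite{CST} obtained nonamenability for odd $n\geq557$. Cascioli \cite{Cascioli} then established the following theorem, of which we give a simpler proof.

\begin{maintheorem}\label{thm:main}
Let $m\geq2$, and let $n\geq557$ be odd. Then $B(m,n)$ has property $\PHP$. Hence $\Cr(B(m,n))$ is completely selfless, and in particular selfless, with respect to its canonical trace.
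\end{maintheorem}

\begin{maincorollary}
For these $m$ and $n$, the algebra $\Cr(B(m,n))$ is simple and of stable rank one, the canonical trace is its only tracial state, and strict comparison holds with respect to that trace.
\end{maincorollary}

\begin{proof}
Selfless algebras with a faithful trace have all these properties \cite[Theorem~3.1]{Robert}.
\end{proof}

Other $C^*$-selfless groups include the acylindrically hyperbolic groups with trivial finite radical \cite{AGKEP,Ozawa}, the nontrivial linear groups with trivial amenable radical \cite{Vigdorovich}, and Thompson's group $F$ \cite{BG}. The difficulty in the Burnside case is that all elements have finite order, so exact ping-pong is impossible. Property $\PHP$ measures the failure of ping-pong by an overlap, which \cite[Theorem~2.3]{Cascioli} bounds by $\max\{2,|F|(|F|-1)\}$ for a finite test set $F$. Our argument gives the optimal bound $2$ for every $F$.

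\subsection*{Proof strategy}

We keep the outline of \cite{Cascioli}. First, one finds an element $g$ such that products of $g^{\pm1}$ with prescribed coefficients are nontrivial unless their pattern contains a high power. Second, one counts power-free walks to show that finite configurations are sparse, and concludes by deletion and compactness. The count, Lemma~\ref{lem:count}, is the one in \cite[Proposition~3.5]{Cascioli}; it develops that of \cite{CST} and is an instance of Rosenfeld's method \cite{Rosenfeld}. Recovering the pattern of a product from its canonical word is also an idea from \cite{Cascioli,CST}. Two changes shorten the proof.

On the combinatorial side, we apply the count directly to the violations of Ozawa's conditions. The witnesses are two-sided translates $y_i$ of $g^{\pm1}$. In every nonempty finite set, some point $x$ has at most two arrows $x\to y_ix$ involved in a violation. We discard those arrows, remove $x$, and repeat. This replaces the finite subgroups, coset graphs, forest decompositions, simultaneous orientations, and separated conjugators of \cite{Cascioli}.

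On the algebraic side, \cite{Cascioli} builds $g$ from calibrated powers of a defining period and follows the ends of these powers through every multiplication. We use instead an explicit infinite word $\xi$ with no $34$th powers. Its subwords are automatically canonical, and it contains, with bounded gaps, a block at which canonical words can be spliced. Conjugation by a long prefix of $\xi$ puts this block or its inverse at each end of every coefficient. The canonical form of a product is then the plain concatenation of its factors. No controlled multiplication lemma, guards, or normal forms for powers are needed. Auxiliary positive words were already used for $C^*$-simplicity in \cite{OO}.

The proof of Theorem~\ref{thm:main} quotes only Ozawa's criterion and the five properties of canonical forms listed in Subsection~\ref{subsec:facts}. No result of \cite{Cascioli} or \cite{CST} is assumed.

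\section{Preliminaries and Ozawa's criterion}

\subsection{Words}

Subwords always consist of consecutive letters. A word is \emph{$q$-power-free} if none of its subwords has the form $Q^q$ with $Q$ nonempty. A word in the generators of $F_m$ and their inverses is \emph{primitive} if it is nonempty, cyclically reduced, and not a proper power.

For words $U$ and $v$, with $v$ nonempty, let $\ell_v(U)$ be the maximum of $|Z|/|v|$ over the subwords $Z$ of $U$ that also occur in a positive power of $v$. This quantity is subadditive under concatenation and does not increase on passing to subwords of $U$. If $\ell_v(U)\geq q$ for an integer $q\geq1$, then $U$ contains the $q$th power of a cyclic shift of $v$.

\subsection{Selflessness}

Let $A\neq\mathbb C$ be a unital $C^*$-algebra with a faithful tracial state, and let $A*A$ be the reduced free product. Then $A$ is \emph{selfless} if its diagonal embedding into some norm ultrapower $A^{\mathcal U}$ extends from the first free factor to a trace-preserving embedding of $A*A$ \cite{Robert}. It is \emph{completely selfless} if some such extension induces a $*$-homomorphism $(A*A)\otimes_{\min}C\to(A\otimes_{\min}C)^{\mathcal U}$ for every $C^*$-algebra $C$ \cite[Section~6]{Ozawa}. These notions enter only through Theorem~\ref{thm:ozawa}.

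\subsection{The ping-pong property}

\begin{definition}[{\cite[Section~8]{Ozawa}}]\label{def:php}
A group $G$ has property $\PHP$ if the following holds for each finite $F\subseteq G$ and each $\varepsilon>0$. For all large $N$, one can find $y_i\in G$ and $C_i\subseteq D_i\subseteq G$, $1\leq i\leq N$, such that the $2N|F|$ sets
\begin{equation}\label{eq:disjoint}
 fC_i,\qquad fy_i^{-1}(G\setminus D_i)\qquad(f\in F,\ 1\leq i\leq N)
\end{equation}
are pairwise disjoint, and every $x\in G$ lies in $D_i\cup y_i^{-1}(G\setminus C_i)$ for at most $\varepsilon\sqrt N$ indices $i$.
\end{definition}

\begin{theorem}[{\cite[Theorem~14]{Ozawa}}]\label{thm:ozawa}
If $G$ has property $\PHP$, then $\Cr(G)$ is completely selfless with respect to its canonical trace.
\end{theorem}

We verify Definition~\ref{def:php} with an absolute constant in place of $\varepsilon\sqrt N$.

\begin{theorem}[Overlap two]\label{thm:two}
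Let $G=B(m,n)$, with $m\geq2$ and $n\geq557$ odd. Given a finite set $F\subseteq G$ and $N\geq1$, one can choose $y_i\in G$ and $C_i\subseteq D_i\subseteq G$, $1\leq i\leq N$, so that the sets \eqref{eq:disjoint} are pairwise disjoint and
\begin{equation}\label{eq:two}
 \sum_{i=1}^N\bigl(\ind_{D_i}(x)+\ind_{y_i^{-1}(G\setminus C_i)}(x)\bigr)\leq2
 \qquad\text{for all }x\in G.
\end{equation}
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
These choices meet Definition~\ref{def:php} as soon as $N\geq4/\varepsilon^2$. Complete selflessness follows from Theorem~\ref{thm:ozawa}.
\end{proof}

\section{Power avoidance and walks in finite sets}

\subsection{Power avoidance}

Let $G$ be a group, let $g\in G$, and let $E\subseteq G\setminus\{1\}$ be finite. The elements of $\Sigma=\{\pm1\}\times E$ will be called \emph{symbols}. A word $W=(\varepsilon_1,e_1)\cdots(\varepsilon_k,e_k)$ over $\Sigma$ has the value
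\[
 [W]=g^{\varepsilon_1}e_1\cdots g^{\varepsilon_k}e_k\in G.
\]

\begin{definition}
The pair $(g,E)$ has \emph{power avoidance} if $[W]\neq1$ for every nonempty $11$-power-free word $W$ over $\Sigma$. The group $G$ has \emph{power avoidance} if every finite $E\subseteq G\setminus\{1\}$ belongs to such a pair.
\end{definition}

\subsection{Counting walks}

Write $\Sigma^2$ for the set of words of length two over $\Sigma$.

\begin{lemma}\label{lem:count}
Suppose that $(g,E)$ has power avoidance. Then every nonempty finite set $\Omega\subseteq G$ contains a point $z$ such that $[\eta]z\in\Omega$ for at most one $\eta\in\Sigma^2$.
\end{lemma}

\begin{proof}
Assume that every point of $\Omega$ admits at least two such $\eta$, and fix $z_0\in\Omega$. Let $\alpha_k$ be the number of words $\eta_k\cdots\eta_1$ that are $5$-power-free over the alphabet $\Sigma^2$ and for which all the points $z_j=[\eta_j]z_{j-1}$ lie in $\Omega$. Thus $\alpha_0=1$.

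Each of these words has at least two extensions by a letter $\eta_{k+1}$ with $z_{k+1}\in\Omega$. An extension that is not $5$-power-free has the form $Q^5R$. If $Q$ has length $q$ over $\Sigma^2$, the extension is determined by $q$ and the word $QR$, and the latter is counted by $\alpha_{k+1-4q}$. Hence
\[
 \alpha_{k+1}\geq2\alpha_k-\sum_{1\leq q\leq(k+1)/5}\alpha_{k+1-4q}.
\]
If $\alpha_{j+1}\geq\frac32\alpha_j$ for all $j<k$, the sum is at most $\alpha_k\sum_{q\geq1}(2/3)^{4q-1}=\frac{24}{65}\alpha_k$, and so $\alpha_{k+1}\geq\frac32\alpha_k$. By induction, every $\alpha_k$ is positive.

Take a counted word with $k=|\Omega|$. Then $z_i=z_j$ for some $i<j$, so $W=\eta_j\cdots\eta_{i+1}$ has value $1$. By power avoidance, $W$ contains a power $Q^{11}$ when read over $\Sigma$. Either the first or the second symbol of this power begins a letter of $\Sigma^2$. The $10|Q|$ symbols starting there form five equal blocks of even length. This is a fifth power over $\Sigma^2$, a contradiction.
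\end{proof}

\section{Construction of the witnesses}\label{sec:witnesses}

In this section, $G$ is any infinite group with power avoidance. Fix $N\geq1$ and a finite set $F\subseteq G$. Enlarging $F$ only strengthens the disjointness requirement, so we assume that $1\in F$.

\subsection{Arrows and conflicts}

Let $I=\{\pm1,\ldots,\pm N\}$. Since $G$ is infinite, there are elements $h_i$, $i\in I$, for which the sets $Fh_i$ are pairwise disjoint. The finite set
\[
 E=\{(f'h_j)^{-1}fh_i:\ f,f'\in F,\ i,j\in I,\ (f,i)\neq(f',j)\}
\]
then omits $1$. Choose $g$ so that $(g,E)$ has power avoidance, and put
\[
 y_i=h_i\,g^{\sgn i}\,h_{-i}^{-1}\qquad(i\in I).
\]
Note that $y_{-i}=y_i^{-1}$.

An \emph{arrow} is a pair $(x,i)\in G\times I$, pictured as leading from $x$ to $y_ix$. The arrows $(x,i)$ and $(x',j)$ are \emph{in conflict} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $x'=y_ix$ and $j=-i$;
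\item[(b)] $fy_ix=f'y_jx'$ for some $f,f'\in F$ with $(f,i)\neq(f',j)$.
\end{enumerate}
This relation is symmetric. Conflicts of type (a) obstruct the inclusions $C_i\subseteq D_i$, and those of type (b) obstruct the disjointness of \eqref{eq:disjoint}.

\begin{lemma}\label{lem:conflicts}
Every nonempty finite set $X\subseteq G$ contains a point $x$ such that at most two of the arrows $(x,i)$ are in conflict with an arrow of $X\times I$.
\end{lemma}

\begin{proof}
Assume that there are at least three such arrows at every point of $X$. Consider the finite sets
\[
 \Omega_0=\{h_l^{-1}x:l\in I,\ x\in X\},\qquad
 \Omega=\Omega_0\cup\bigcup_{\sigma\in\Sigma}[\sigma]^{-1}\Omega_0.
\]
Let $z=h_l^{-1}x\in\Omega_0$. For at least two indices $i\neq-l$, the arrow $(x,i)$ is in conflict with some $(x',j)\in X\times I$. These indices give distinct symbols $\sigma_i=(\sgn i,\,h_{-i}^{-1}h_l)\in\Sigma$, and
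\[
 [\sigma_i]z=h_i^{-1}y_ix.
\]
In case (a), this point is $h_i^{-1}x'\in\Omega_0$. In case (b), the symbol $\sigma=(-\sgn j,\,(f'h_j)^{-1}fh_i)$ satisfies
\[
 [\sigma]\,h_i^{-1}y_ix=g^{-\sgn j}h_j^{-1}y_jx'=h_{-j}^{-1}x'\in\Omega_0.
\]
In both cases, $[\sigma_i]z\in\Omega$.

Thus each point of $\Omega_0$ is sent into $\Omega$ by at least two symbols. By definition, each point of $\Omega\setminus\Omega_0$ is sent into $\Omega_0$ by at least one. Taking two steps, we see that each point of $\Omega$ is sent into $\Omega$ by at least two elements of $\Sigma^2$. This contradicts Lemma~\ref{lem:count}.
\end{proof}

\subsection{Greedy deletion}

\begin{proposition}\label{prop:witnesses}
There are sets $C_i\subseteq D_i\subseteq G$, $1\leq i\leq N$, for which the sets \eqref{eq:disjoint} are pairwise disjoint and \eqref{eq:two} holds.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the set of subsets of $I$ with at most two elements. A map $\beta\colon G\to\mathcal I$ \emph{retains} the arrow $(x,i)$ if $i\notin\beta(x)$. Call $\beta$ \emph{good on $X$} if there is no conflict among the retained arrows of $X\times I$.

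For every finite $X$, some map is good on $X$. This is clear if $X$ is empty. Otherwise, take $x\in X$ from Lemma~\ref{lem:conflicts} and, by induction, a map $\beta$ that is good on $X\setminus\{x\}$. Redefine $\beta(x)$ to be the set of those $i$ for which $(x,i)$ is in conflict with an arrow of $X\times I$. The resulting map is good on $X$.

For finite $X$, the maps good on $X$ form a closed subset of the compact space $\mathcal I^G$, and these subsets have the finite intersection property. Hence some $\beta$ is good on $G$. For $i\in I$, put
\[
 C_i=\{y_ix:i\notin\beta(x)\},\qquad D_i=\{x:-i\in\beta(x)\}.
\]
Then
\begin{equation}\label{eq:symmetric}
 C_{-i}=y_i^{-1}(G\setminus D_i),\qquad D_{-i}=y_i^{-1}(G\setminus C_i).
\end{equation}
If $(x,i)$ is retained, then $(y_ix,-i)$ is not, by (a). This says that $C_i\subseteq D_i$. By (b), the sets $fC_i$ with $(f,i)\in F\times I$ are pairwise disjoint, and by \eqref{eq:symmetric} they are the sets \eqref{eq:disjoint}. Finally, the sum in \eqref{eq:two} equals $\sum_{i\in I}\ind_{D_i}(x)=|\beta(x)|\leq2$.
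\end{proof}

\begin{remark}[Optimality]
In a torsion group, the bound in \eqref{eq:two} cannot be lowered to $1$ when $N\geq2$. Indeed, given $y_i$ and $C_i\subseteq D_i$ with that bound, define the data with negative indices by $y_{-i}=y_i^{-1}$ and \eqref{eq:symmetric}. The sets $D_i$, $i\in I$, are then pairwise disjoint, and $y_i(G\setminus D_{-i})\subseteq D_i$. In particular, some $D_j$ is nonempty. For $i\neq\pm j$, we get $y_i^kD_j\subseteq D_i$ for all $k\geq1$, so $y_i$ has infinite order.
\end{remark}

\section{The case of free Burnside groups}

What remains is the following variant of \cite[Lemma~A.1]{Cascioli}, which we prove in Appendix~\ref{sec:canonical}.

\begin{theorem}[Power avoidance]\label{thm:avoidance}
For $m\geq2$ and odd $n\geq557$, the group $B(m,n)$ has power avoidance.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The group $B(m,n)$ maps onto $B(2,n)$, which is infinite \cite[Theorem~2.1]{ART}. By Theorem~\ref{thm:avoidance}, it satisfies the assumptions of Section~\ref{sec:witnesses}, so Proposition~\ref{prop:witnesses} applies.
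\end{proof}

\appendix

\section{Power avoidance by conjugation and splicing}\label{sec:canonical}

Let $G=B(m,n)$, with $m\geq2$ and $n\geq557$ odd. A finite subset of $G$ lies in the subgroup generated by some $k$ basis elements, where $2\leq k<\infty$. This subgroup is a retract isomorphic to $B(k,n)$. In proving Theorem~\ref{thm:avoidance}, we may therefore assume that $m$ is finite. Fix two distinct basis letters $a$ and $b$.

\subsection{Properties of canonical forms}\label{subsec:facts}

The construction in \cite{ART} presents $G$ by pairwise disjoint sets of relators $\Rel_1,\Rel_2,\ldots$. Each consists of $n$th powers of primitive words and is closed under inversion and cyclic shifts. We say that a primitive word $v$ has \emph{rank} $r$ if $v^n\in\Rel_r$, and rank $\infty$ if there is no such $r$. The construction also gives sets of words $\Can_0\supseteq\Can_1\supseteq\cdots$, where $\Can_0$ consists of all reduced words. Put $\Can=\bigcap_r\Can_r$.

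We need the following facts. The labels IH refer to the statements in \cite[Section~3]{ART}, which hold at every rank with nesting constant $\tau=15$. Equalities of words are literal.

\begin{enumerate}
\item[(C1)] \emph{Representatives.} Each element of $G$ is represented by exactly one word in $\Can$, and the identity by the empty word (IH~6, IH~8, and \cite[Theorem~8.1, Proposition~8.2, Corollary~8.7]{ART}).

\item[(C2)] \emph{Survival.} If $U\in\Can_s$ contains no $v^{200}$ with $v$ of finite rank greater than $s$, then $U\in\Can$. This is IH~4 at each rank above $s$, since its threshold $n/2-5\tau-2$ exceeds $200$. In particular, every reduced $200$-power-free word lies in $\Can$.

\item[(C3)] \emph{Multiplication.} For $U,V\in\Can_s$, there are factorizations
\[
 U=U'\Delta_1X^{-1},\qquad V=X\Delta_2V'
\]
and a word $\Delta_3$ such that $U'\Delta_3V'$ lies in $\Can_s$ and represents $UV$ in $G$. None of the \emph{sides} $\Delta_1,\Delta_2,\Delta_3$ contains $v^{15}$ with $v$ primitive of finite or infinite rank greater than $s$ (IH~10).

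\item[(C4)] \emph{Splicing.} If $v$ is primitive of finite or infinite rank greater than $s$, and the words $Uv^{15}$ and $v^{15}V$ lie in $\Can_s$, then so does $Uv^{15}V$ (IH~11).

\item[(C5)] \emph{No nesting.} If $u$ and $v$ have the same finite rank, then $u^{16}$ is not a prefix of $v$ (IH~5).
\end{enumerate}

The condition on the sides in (C3) is the one used throughout \cite{ART}. The index $i+1$ in \cite[Definition~3.6]{ART} is a misprint for $i$, as noted in \cite[Section~2.2]{MMS}. That paper also reports repairs to several proofs in \cite{ART} and a formal verification of the infinitude theorem with the original constants.

\subsection{An explicit word}

Let $\nu$ be the $17$-adic valuation. Define $\xi=\xi_1\xi_2\cdots$ by
\[
 \xi_j=\begin{cases}a&\text{if $\nu(j)$ is even},\\ b&\text{if $\nu(j)$ is odd}.\end{cases}
\]
This is the base $17$ analogue of the classical period-doubling word.

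\begin{lemma}\label{lem:xi}
The word $\xi$ is $34$-power-free. For every $s$, there are an integer $L$ and a primitive word $u$ ending in $a$, of finite or infinite rank greater than $s$, such that every subword of $\xi$ of length $L$ contains $u^{15}$.
\end{lemma}

\begin{proof}
Suppose that $v^{34}$ occurs in $\xi$, with $p=|v|\geq1$. Since $34p\geq2\cdot17^{\nu(p)+1}$, the occurrence covers a position $j$ with $\nu(j)=\nu(p)+1$. It also covers $j+p$ or $j-p$. That position has valuation $\nu(p)$, so its letter differs from $\xi_j$, a contradiction.

Let $u_k$ be the prefix of $\xi$ of length $17^k$. If it were a power of a word of length $p=17^i$ with $i<k$, we would have $\xi_p=\xi_{17p}$. Hence $u_k$ is primitive. For $1\leq j\leq17^k$, $0\leq d\leq15$, and $l\geq0$, we have
\[
 \nu(j+d\cdot17^k+l\cdot17^{k+1})=\nu(j).
\]
Thus $u_k^{16}$ occurs in $\xi$ starting at every position $1+l\cdot17^{k+1}$. In particular, it is a prefix of $u_{k'}$ for all $k'>k$. By (C5), no two of the words $u_k$ share a finite rank, so at most $s$ of them have rank at most $s$. Take $u=u_k$ for a large even $k$, and $L=2\cdot17^{k+1}$.
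\end{proof}

\subsection{Conjugating the coefficients}

Fix a finite set $E\subseteq G\setminus\{1\}$, and identify its elements with their representatives in $\Can$. These have finitely many subwords, so we can fix $s\geq1$ such that none of their primitive subwords has finite rank greater than $s$. Call a primitive word of finite rank greater than $s$ a \emph{late period}.

Take $u$ and $L$ from Lemma~\ref{lem:xi}, put $\mu=u^{15}$, and enlarge $L$ so that $|e|\leq L$ for all $e\in E$. From now on, (C3) and (C4) are used with this value of $s$. A side contains neither $\mu$ nor $\mu^{-1}$. Therefore
\begin{equation}\label{eq:short}
 \text{a subword of $\xi$ that occurs in a side or its inverse has length less than $L$.}
\end{equation}
Let $t$ be a prefix of $\xi$ that ends with $\mu$ and has length at least $74L$. By (C2), both $t$ and $t^{-1}$ lie in $\Can$.

\begin{lemma}\label{lem:conjugate}
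For each $e\in E$, the element $t^{-1}et$ of $G$ is represented by a word $c_e\in\Can_s$ that begins with $\mu^{-1}$, ends with $\mu$, and satisfies $\ell_v(c_e)<99$ for every late period $v$.
\end{lemma}

\begin{proof}
Apply (C3) to $e$ and $t$. This gives a word $V\in\Can_s$ representing $et$ and factorizations
\[
 t=t_0t',\qquad V=Jt',\qquad J=e'\Delta,
\]
where $e'$ is a prefix of $e$ and $\Delta$ is a side. The word $t_0$ consists of at most $|e|$ cancelled letters followed by a side, so $|t_0|<2L$ by \eqref{eq:short}. Since $e\neq1$ in $G$, the words $J$ and $t_0$ are different.

We claim that every common prefix $X$ of $t$ and $V$ has length less than $70L$. By \eqref{eq:short}, a common prefix of $t$ and $J$ has length less than $2L$. So we may assume that $X=JZ$, where $|J|<2L$ and $Z$ is a prefix of $t'$. Now $JZ$ and $t_0Z$ are both prefixes of $\xi$, and $J\neq t_0$. Hence $Z$ occurs in $\xi$ at two positions whose distance $p$ satisfies $0<p<2L$. This makes $Z$ a prefix of a power of a word of length $p$. Lemma~\ref{lem:xi} gives $|Z|<34p<68L$, which proves the claim.

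Next apply (C3) to $t^{-1}$ and $V$, writing
\[
 t^{-1}=U'\Delta_1X^{-1},\qquad V=X\Delta_2V',\qquad c_e=U'\Delta_3V'.
\]
By the claim and \eqref{eq:short}, the suffix $\Delta_1X^{-1}$ covers fewer than $71L$ letters of $t^{-1}$, and the prefix $X\Delta_2$ of $V$ covers fewer than $71L$ letters of $t'$. Both $t$ and $t'$ are longer than $72L$, and $|\mu|\leq L$. Thus $U'$ begins with $\mu^{-1}$ and $V'$ ends with $\mu$.

Finally, $c_e$ is a concatenation of five possibly empty words, which are subwords of $t^{-1}$, $\Delta_3$, $e$, $\Delta$, and $t$, respectively. Cyclic shifts of a late period $v$ are late periods. Hence Lemma~\ref{lem:xi}, (C3), and the choice of $s$ give
\[
 \ell_v(c_e)<34+15+1+15+34=99.\qedhere
\]
\end{proof}

\subsection{Concatenating the factors}

\begin{proof}[Proof of Theorem~\ref{thm:avoidance}]
Keep the notation above. Choose a prefix $P$ of $\xi$ that ends in $a$ and satisfies $|P|>|c_e|+2$ for all $e\in E$. Put
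\[
 w=b^{-1}Pb^{-1},\qquad g=twt^{-1}\in G.
\]
Let $W=(\varepsilon_1,e_1)\cdots(\varepsilon_k,e_k)$ be a nonempty $11$-power-free word over $\{\pm1\}\times E$. The element $t^{-1}[W]t$ is represented by the nonempty word
\begin{equation}\label{eq:U}
 U=w^{\varepsilon_1}c_{e_1}\cdots w^{\varepsilon_k}c_{e_k}.
\end{equation}
By (C1), it is enough to show that $U\in\Can$.

\emph{The word $U$ lies in $\Can_s$.}
The words $\mu w^{\pm1}\mu^{-1}$ are reduced, because $\mu$ ends in $a$ and $P$ begins and ends in $a$. Each is made of three $34$-power-free words and two single letters, so it is $104$-power-free. By (C2), these words and their suffixes $w^{\pm1}\mu^{-1}$ lie in $\Can_s$. Starting from $w^{\varepsilon_1}\mu^{-1}$, use (C4) to attach
\[
 c_{e_1},\quad \mu w^{\varepsilon_2}\mu^{-1},\quad c_{e_2},\quad\ldots,\quad \mu w^{\varepsilon_k}\mu^{-1},\quad c_{e_k}
\]
in turn, splicing alternately along $\mu^{-1}$ and $\mu$. The result is $U$.

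\emph{The only occurrences of $w^{\pm1}$ in $U$ are those displayed in \eqref{eq:U}.}
Call a maximal interval of letters of the same sign a \emph{run}. In any occurrence of $w^{\pm1}$, the subword $P^{\pm1}$ is flanked by letters of the opposite sign, so it is a run of length $|P|$. The displayed occurrences provide $k$ such runs. The intervals outside these runs have length at most $\max_e|c_e|+2<|P|$, so there are no others.

\emph{The word $U$ contains no $v^{200}$ with $v$ a late period.}
Suppose that it does, and put $p=|v|$. We have $\ell_v(w^{\pm1})<36$. An interval $Z$ of $U$ that contains no complete factor $w^{\varepsilon_j}$ meets at most one factor $c_{e_j}$ and at most two factors $w^{\varepsilon_j}$. By Lemma~\ref{lem:conjugate}, it satisfies
\[
 \ell_v(Z)<36+99+36=171.
\]
Hence the first $171p$ letters of $v^{200}$ contain some $w^{\varepsilon_j}$, starting at position $x$ of $U$, say. Since $171+11\leq200$, the same word occurs inside $v^{200}$ at the positions $x+p,\ldots,x+11p$. By the previous step, all these occurrences are displayed ones.

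The eleven intervals $[x+ip,\,x+(i+1)p)$, $0\leq i\leq10$, therefore consist of whole blocks $w^{\varepsilon_j}c_{e_j}$, and they all spell the same word. That word determines the corresponding symbols $(\varepsilon_j,e_j)$: its occurrences of $w^{\pm1}$ locate the blocks and give their signs, and $c_e$ determines $e$. So $W$ contains an eleventh power, a contradiction.

Now (C2) gives $U\in\Can$. Hence $[W]\neq1$, and $(g,E)$ has power avoidance.
\end{proof}

\end{document}
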